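\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\VD}{\mathsf{VD}}
\newcommand{\FVD}{\mathsf{FVD}}
\newcommand{\CVD}{\mathsf{CVD}}
\newcommand{\mCVD}{\overline{\mathsf{CVD}}}
\newcommand{\one}{\mathbf{1}}

\title{Color Voronoi Diagrams of Connected and Non-Crossing Clusters\\ and the Order-$k$ Polygon Voronoi Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Oliver, and Papadopoulou showed that the minimal and the maximal order-$k$ abstract color Voronoi diagram of $n$ sites with $m$ colors each have at most $4k(n-k)-2n$ vertices. Under the same hypotheses, we sharpen this bound to $4k(h-k)+2n-4h$, where $h$ counts monochromatic clusters and $m\le h\le n$. For the minimal diagram, $h$ is the number of faces of the order-$1$ color diagram. For the maximal diagram, it is the least number of non-crossing groups into which the color classes can be split. The bound is attained for all $k<h\le n$. As a consequence, the order-$k$ Voronoi diagram of $m$ disjoint simple polygons with $n$ corners has worst-case complexity $\Theta(n+k(m-k))$ for every $k$, which answers a question of the same authors. The proof combines Euler characteristics of color neighborhoods with an analysis of circular sequences.
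\end{abstract}

\section{Introduction}

The order-$k$ Voronoi diagram of $n$ sites in the plane groups together the points that have the same $k$ nearest sites. Lee~\cite{Lee} bounded its complexity by $O(k(n-k))$ for point sites. The same bound holds for disjoint line segments~\cite{PZ}. It also holds for \emph{abstract Voronoi diagrams}~\cite{BCKLPZ}, Klein's model~\cite{Klein} in which distances are replaced by a system of bisecting curves.

In a \emph{color Voronoi diagram}, the set $S$ of $n$ sites is divided into $m$ color classes, and each class acts as one compound site. The \emph{minimal} diagram $\CVD_k(S)$ represents a class by its nearest site and records the $k$ nearest colors. The \emph{maximal} diagram $\mCVD_k(S)$ represents a class by its farthest site and records the $k$ farthest colors. For $k=m-1$ these are the farthest color Voronoi diagram and the Hausdorff Voronoi diagram. Bae, Oliver, and Papadopoulou introduced the higher-order diagrams in~\cite{BOP25}, and in~\cite[Theorem~13]{BOP26} they proved that in the abstract model each has at most
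\begin{equation}\label{eq:old}
4k(n-k)-2n
\end{equation}
vertices. As a function of $n$ and $k$, this is best possible.

Bound~\eqref{eq:old} allows every site to contribute $\Theta(k)$ vertices, even when the site is one edge of a large connected object. At the last order, much better bounds are known for well-behaved classes. The farthest Voronoi diagram of disjoint polygons has linear size, by Cheong et al.~\cite{Cheong}, and so does the Hausdorff diagram of non-crossing point clusters~\cite{Pap}. Mantas et al.~\cite{MPSS} give further conditions for linear size. For other orders, the best bound we know for $m$ disjoint simple polygons with $n$ corners is $O(\min\{k(n-k),(m-k)^2n\})$~\cite[Corollary~15]{BOP26}. That paper asks for the tight bound, in particular at $k=m/2$.

\paragraph{Contribution.}
We show that the factor $k$ needs to be paid only once per monochromatic cluster. Put
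\[
\Phi_k(n,h):=4k(h-k)+2n-4h=\bigl(4k(n-k)-2n\bigr)-4(k-1)(n-h).
\]
Let $f$ be the number of faces of $\CVD_1(S)$. Let $g$ be the least number of pairwise non-crossing monochromatic groups that partition $S$; see Section~\ref{sec:def}. Both numbers are defined for every instance and lie between $m$ and $n$. We prove that
\[
\CVD_k(S)\text{ has at most }\Phi_k(n,f)\text{ vertices},\qquad
\mCVD_k(S)\text{ has at most }\Phi_k(n,g)\text{ vertices}
\]
(Theorem~\ref{thm:main}). These bounds never exceed~\eqref{eq:old}, and they are strictly smaller when $k\ge2$ and $f<n$, respectively $g<n$. Both are tight (Theorem~\ref{thm:tight}).

For disjoint polygons, the number of clusters is $m$. We deduce that the order-$k$ polygon Voronoi diagram has worst-case complexity $\Theta(n+k(m-k))$ (Theorem~\ref{thm:polygon}). At $k=m/2$ this replaces $O(mn)$ by $\Theta(n+m^2)$. In particular, the diagram has linear size at every order when $m=O(\sqrt n)$.

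The proof follows the two-step plan of~\cite{BOP26}: an exact equation for the number of vertices, and then a count of switches at infinity. In place of the Clarkson--Shor technique~\cite{CS}, we use the Euler characteristic of the set on which a given color is among the first $j$. Such neighborhoods of single sites were studied in~\cite{PZ,BLPZ}, and topological counting of order-$k$ diagrams appears in~\cite{Lee,BCES}. Cutting the Voronoi diagram of one class by the other classes is an idea from~\cite{Cheong}. The two ways of charging switches are those of~\cite[Section~5]{BOP26}, which builds on~\cite{AG,BCKLPZ}. The new step is a trade-off between switches and topology. For example, a color that makes too few switches forces holes in its neighborhoods or merges their components, and either event lowers the number of vertices.

\section{Review on abstract Voronoi diagrams}\label{sec:review}

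For each pair of distinct sites $p,q\in S$, a simple curve $J(p,q)$ divides the plane into two open sets. The set $D(p,q)$ consists of the points \emph{nearer} to $p$, and $D(q,p)$ of those nearer to $q$. On the curve, $p$ and $q$ are \emph{tied}. The system is \emph{admissible} if, for every $S'\subseteq S$:
\begin{itemize}
\item[(A1)] the regions $\bigcap_{q\in S'\setminus\{p\}}D(p,q)$, $p\in S'$, are nonempty and path-connected;
\item[(A2)] the closures of these regions cover the plane;
\item[(A3)] on the sphere, each bisector closes up to a Jordan curve through the point at infinity;
\item[(A4)] two bisectors meet in finitely many points, and cross transversally there.
\end{itemize}
Write $p\le_x q$ if $p=q$ or $x\notin D(q,p)$. This is a total preorder on $S$~\cite{Klein,BLPZ}. As in~\cite{BOP26}, we assume an admissible system in general position, so that no four sites are tied at a point. Axiom (A4) has the following consequence.
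\begin{itemize}
\item[(T)] If $r$ is tied with $p$ and $q$ at $x$, then along $J(p,q)$ the site $r$ is nearer than $p$ and $q$ on one side of $x$, and farther on the other.
\end{itemize}

Fix a Jordan curve $\Gamma$ that surrounds all crossings of bisectors and crosses each bisector exactly twice. Let $\Omega$ be the closed disk it bounds. We clip all diagrams to $\Omega$ and count unbounded edges by their ends on $\Gamma$. Along $\Gamma$, the order of the sites changes by one exchange of two consecutive sites at a time, and every pair is exchanged twice.

For $p\in S'\subseteq S$, the closed nearest and farthest regions of $p$ are
\[
R(p,S'):=\{x\in\Omega: p\le_x q\ \ \forall q\in S'\},\qquad
\bar R(p,S'):=\{x\in\Omega: q\le_x p\ \ \forall q\in S'\}.
\]
They define the diagrams $\VD(S')$ and $\FVD(S')$. We use three known facts.
\begin{itemize}
\item[(F1)] $R(p,S')$ is a closed topological disk~\cite{Klein}.
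\item[(F2)] For $|S'|\ge2$, $\FVD(S')$ is a tree with leaves on $\Gamma$ and inner vertices of degree three~\cite{MMR,BCKLPZ}. Hence each component of $\bar R(p,S')$ is a disk that meets $\Gamma$ in one arc.
\item[(F3)] $\FVD(S')$ has at most $2|S'|-2$ leaves. Indeed, the cyclic sequence of farthest sites along $\Gamma$ contains no alternation $p,q,p,q$; see~\cite{SA}.
\end{itemize}

\paragraph{Euler characteristic.}
The bisectors cut $\Omega$ into a finite cell complex. We apply the Euler characteristic $\chi$ only to closed unions of its cells. The following rules are standard.
\begin{itemize}
\item[(E1)] A linear relation among indicator functions $\one_A$ implies the same relation among the numbers $\chi(A)$. In particular, inclusion--exclusion holds.
\item[(E2)] $\chi(A)$ is the number of components of $A$ minus the number of its holes. If $\Gamma\subseteq A\ne\Omega$, then $A$ has a hole.
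\item[(E3)] A graph with $l$ points of degree one, $t$ points of degree three, and degree two elsewhere has $\chi=(l-t)/2$.
\end{itemize}

\section{Defining color neighborhoods and clusters}\label{sec:def}

Let $K$ be the set of $m\ge2$ colors. Let $S_a\neq\emptyset$ be the class of color $a$, with $n_a:=|S_a|$, and put $S_B:=\bigcup_{b\in B}S_b$ for $B\subseteq K$. We describe the minimal setting. The maximal setting is obtained by reversing every order $\le_x$, and its symbols carry a bar.

A \emph{leader} of color $a$ at $x$ is a nearest site of $S_a$. Colors are compared through their leaders, and $b$ \emph{precedes} $a$ if it comes strictly earlier. The \emph{depth} $d_a(x)$ is the number of colors that precede $a$ at $x$. For $1\le k\le m-1$, the diagram $\CVD_k(S)$ is the set of points at which the $k$-th and the $(k+1)$-th color are tied.

Three tied leaders form a \emph{vertex}. It is \emph{mono-}, \emph{bi-}, or \emph{trichromatic} according to the number of their colors, and its depth is the common depth of these colors. Let $v_{2,j}$ and $v_{3,j}$ count the bichromatic and trichromatic vertices of depth $j-1$, with $v_{3,0}=0$. As in~\cite{BOP26}, the number of vertices of $\CVD_k(S)$, including those of degree two, is
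\[
N_k=v_{3,k}+v_{3,k-1}+v_{2,k}.
\]
Two tied leaders at a point of $\Gamma$ form a \emph{switch}, which is monochromatic or bichromatic. A switch of depth $j-1$ has \emph{position} $j$. Let $u_j$ count the bichromatic switches at position $j$. These are the ends of $\CVD_j(S)$ on $\Gamma$.

For $1\le j\le m-1$, the \emph{$j$-neighborhood} of color $a$ is the closed set
\[
W_{a,j}:=\{x\in\Omega: d_a(x)<j\}.
\]
Let $M_a$ be the set of points at which $a$ has two or more leaders. Thus $M_a=\VD(S_a)$ and $\bar M_a=\FVD(S_a)$, and both are empty if $n_a=1$. We use three counts on $M_a$:
\begin{itemize}
\item $\nu_{a,j}$, the bichromatic vertices of depth $j-1$ that have two leaders of color $a$;
\item $\lambda_{a,j}$, the monochromatic switches of color $a$ at positions at most $j$;
\item $\tau_{a,j}$, the monochromatic vertices of color $a$ and depth less than $j$.
\end{itemize}
Omitting the color index means summing over all colors. For example, $\nu_j=v_{2,j}$.

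\begin{lemma}\label{lem:tri}
For $1\le j\le m-1$, we have $v_{3,j}-v_{3,j-1}=2\sum_a\chi(W_{a,j})-2j-u_j$. The same holds in the maximal setting.
\end{lemma}
\begin{proof}
By (T), the graph $\CVD_j(S)$ has degree three at the trichromatic vertices of depth $j-1$ or $j-2$. It has degree one at its $u_j$ ends on $\Gamma$, and degree two elsewhere.

A point off this graph lies in exactly $j$ of the sets $W_{a,j}$. At a point on it, $c\in\{2,3\}$ colors are tied at a depth $d$ with $d<j<d+c$, and the point lies in $d+c$ of the sets. This number is $j+2$ at a trichromatic vertex of depth $j-1$, and $j+1$ otherwise. By (E1) and (E3),
\[
\sum_a\chi(W_{a,j})=j+\tfrac12(u_j-v_{3,j}-v_{3,j-1})+v_{3,j}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
For every color $a$, site $p\in S_a$, and $1\le j\le m-1$,
\begin{align}
W_{a,j}\cap R(p,S_a)&=\bigcup_{B\subseteq K\setminus\{a\},\ |B|=m-j}R(p,S_a\cup S_B),\label{eq:union}\\
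\sum_{q\in S_a}\chi\bigl(W_{a,j}\cap R(q,S_a)\bigr)&=\chi(W_{a,j})+\tfrac12(\nu_{a,j}+\lambda_{a,j}+\tau_{a,j}).\label{eq:sum}
\end{align}
The same holds in the maximal setting.
\end{lemma}
\begin{proof}
On $R(p,S_a)$, the site $p$ is a leader, and a color $b$ fails to precede $a$ exactly on $R(p,S_a\cup S_b)$. The depth is below $j$ exactly when at least $m-j$ other colors fail to do so. This gives~\eqref{eq:union}.

Along $M_a$, the depth $d_a$ changes only at bichromatic vertices with two leaders of color $a$. By (T), it changes by one there, and it takes the smaller value at the vertex itself. So the graph $M_a\cap W_{a,j}$ has $\nu_{a,j}+\lambda_{a,j}$ points of degree one and $\tau_{a,j}$ of degree three. The regions $R(q,S_a)$ cover the points off $M_a$ once, the edges of $M_a$ twice, and its vertices three times. The left side of~\eqref{eq:sum} is therefore $\chi(W_{a,j})+\chi(M_a\cap W_{a,j})+\tau_{a,j}$, and (E3) finishes the proof.
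\end{proof}

\paragraph{Connected clusters.}
Let $f_a$ be the number of components of $W_{a,1}=\bigcup_{p\in S_a}R(p,S)$. Then $f=\sum_a f_a$ is the number of faces of $\CVD_1(S)$. Equivalently, $f$ counts the components of the graph on $S$ that joins Voronoi neighbors of equal color. Put
\[
\delta_{a,j}:=f_a-\chi(W_{a,j}).
\]

\begin{lemma}\label{lem:min}
For every color $a$ and $1\le j\le m-1$:
\begin{itemize}
\item[(i)] $\nu_{a,j}=2(n_a-f_a)+2\delta_{a,j}-\lambda_{a,j}-\tau_{a,j}$;
\item[(ii)] $\delta_{a,j}\ge0$;
\item[(iii)] if $\Gamma\subseteq W_{a,j}$, then $\delta_{a,j}\ge1$, unless $f_a=1$ and $W_{a,j}=\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
An intersection of sets on the right of~\eqref{eq:union} again has the form $R(p,S')$, so it is a disk by (F1). By inclusion--exclusion, their union has $\chi=1$. Hence the left side of~\eqref{eq:sum} is $n_a$, which gives~(i).

By~\eqref{eq:union}, $W_{a,j}$ is a union of disks, each of which contains a set $R(p,S)\subseteq W_{a,1}$. Since $W_{a,1}\subseteq W_{a,j}$, the set $W_{a,j}$ has at most $f_a$ components. Claims (ii) and (iii) follow from (E2) and $\chi(\Omega)=1$.
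\end{proof}

\paragraph{Non-crossing clusters.}
In the maximal setting, partition $S$ into monochromatic \emph{groups}, and compare groups through their farthest sites. Two groups \emph{cross} if they are tied at more than two points of $\Gamma$. For Euclidean point sites, this means that their convex hulls have more than two common outer tangents. Let $g$ be the least size of a partition in which no two groups cross, and fix such a partition. Single sites never cross, so $m\le g\le n$.

We need three more counts, all in the maximal setting.
\begin{itemize}
\item $w_{a,j}$ counts the monochromatic switches of color $a$, at positions at most $j$, whose two sites lie in different groups.
\item $e_{a,j}$ counts the bichromatic switches at position $j$ that involve $a$. Thus $e_j=2\bar u_j$.
\item For $n_a\ge2$, $z_{a,j}$ counts the components of the forest $Z_{a,j}$, the closure of $\bar M_a\setminus\bar W_{a,j}$. For $n_a=1$ we put $z_{a,j}:=1$.
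\end{itemize}

\begin{lemma}\label{lem:max}
For every color $a$ and $1\le j\le m-1$,
\[
\bar\nu_{a,j}=2z_{a,j}-2+\bar\lambda_{a,j}-\bar\tau_{a,j}
\qquad\text{and}\qquad
2\chi(\bar W_{a,j})=e_{a,j}+2-2z_{a,j}.
\]
\end{lemma}
\begin{proof}
The first equation is trivial for $n_a=1$. Otherwise $\bar M_a$ is a tree with some number $L$ of leaves and $L-2$ vertices of degree three. Then $Z_{a,j}$ has $\bar\nu_{a,j}+L-\bar\lambda_{a,j}$ leaves and $L-2-\bar\tau_{a,j}$ vertices of degree three, and (E3) gives the equation.

By (F2), $\chi(\bar R(p,S'))=\chi(\bar R(p,S')\cap\Gamma)$ whenever $|S'|\ge2$. In~\eqref{eq:union} we have $|B|\ge1$. So, by inclusion--exclusion, $\bar W_{a,j}\cap\bar R(p,S_a)$ has the same Euler characteristic as its intersection with $\Gamma$. Summing over $p\in S_a$ shows that the left side of~\eqref{eq:sum} equals
\[
\chi(\bar W_{a,j}\cap\Gamma)+\bar\lambda_{a,j}=\tfrac12e_{a,j}+\bar\lambda_{a,j}.
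\]
Hence $2\chi(\bar W_{a,j})=e_{a,j}+\bar\lambda_{a,j}-\bar\nu_{a,j}-\bar\tau_{a,j}$. Substituting the first equation gives the second.
\end{proof}

\section{Combinatorial complexity}\label{sec:complexity}

We first express the number of vertices exactly. Put $Y_0=\bar Y_0=0$, and for $1\le k\le m-1$ let
\begin{align*}
Y_k&:=\sum_{j=1}^k(u_j+2\delta_j), & Y'_k&:=Y_{k-1}+u_k+\lambda_k+\tau_k,\\
\bar Y_k&:=\sum_{j=1}^k(\bar u_j+2m-2z_j), & \bar Y'_k&:=\bar Y_{k-1}+\bar u_k+w_k.
\end{align*}
The next lemma is a topological form of the equations in~\cite[Lemma~11]{BOP26}.

\begin{lemma}\label{lem:exact}
For $1\le k\le m-1$,
\begin{align*}
v_{3,k}&=2kf-k(k+1)-Y_k, & N_k&=4(k-1)f+2n-2k^2-Y_{k-1}-Y'_k,\\
\bar v_{3,k}&=\bar Y_k-k(k+1), & \bar N_k&=\bar Y_{k-1}+\bar Y'_k-2k^2+(\bar\lambda_k-w_k)-\bar\tau_k.
\end{align*}
\end{lemma}
\begin{proof}
By definition, $\sum_a\chi(W_{a,j})=f-\delta_j$. By Lemma~\ref{lem:max}, $\sum_a\chi(\bar W_{a,j})=\bar u_j+m-z_j$. Summing Lemma~\ref{lem:tri} over $j\le k$ gives the two equations on the left. They imply
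\begin{align*}
v_{3,k}+v_{3,k-1}&=2(2k-1)f-2k^2-2Y_{k-1}-u_k-2\delta_k,\\
\bar v_{3,k}+\bar v_{3,k-1}&=2\bar Y_{k-1}+\bar u_k+2m-2z_k-2k^2.
\end{align*}
To these we add, from Lemmas~\ref{lem:min} and~\ref{lem:max},
\[
v_{2,k}=2(n-f)+2\delta_k-\lambda_k-\tau_k
\qquad\text{and}\qquad
\bar v_{2,k}=2z_k-2m+\bar\lambda_k-\bar\tau_k.
\]
The terms $\delta_k$ and $z_k$ cancel, and the equations on the right follow.
\end{proof}

The following two estimates are proved in Section~\ref{sec:bounds}.

\begin{lemma}\label{lem:lower}
For $1\le k\le m-1$, both $Y_k$ and $Y'_k$ are at least $k(k+1)$.
\end{lemma}

\begin{lemma}\label{lem:upper}
For $1\le k\le m-1$, both $\bar Y_k$ and $\bar Y'_k$ are at most $k(2g-k-1)$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n$ sites with $m$ colors whose bisector system is admissible and in general position, and let $1\le k\le m-1$. Then the numbers of vertices of $\CVD_k(S)$ and $\mCVD_k(S)$ satisfy
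\[
N_k\le 4k(f-k)+2n-4f
\qquad\text{and}\qquad
\bar N_k\le 4k(g-k)+2n-4g.
\]
At most $4k(f-k)-2f$, respectively $4k(g-k)-2g$, of these vertices are trichromatic.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:lower} gives $Y_{k-1}+Y'_k\ge2k^2$. So $N_k\le4(k-1)f+2n-4k^2=\Phi_k(n,f)$ by Lemma~\ref{lem:exact}.

Lemma~\ref{lem:upper} gives $\bar Y_{k-1}+\bar Y'_k\le2(2k-1)g-2k^2$. A monochromatic switch between two sites of one group $X$ is a leaf of $\FVD(X)$. Hence $\bar\lambda_k-w_k\le\sum_X(2|X|-2)=2(n-g)$ by (F3). Lemma~\ref{lem:exact} now yields
\[
\bar N_k\le2(2k-1)g-4k^2+2(n-g)=\Phi_k(n,g).
\]

The same lemmas give $v_{3,j}\le2j(f-j-1)$ and $\bar v_{3,j}\le2j(g-j-1)$. Adding the cases $j=k$ and $j=k-1$ proves the last claim.
\end{proof}

\begin{corollary}
The diagrams $\CVD_k(S)$ and $\mCVD_k(S)$ have complexity $O(n+k(f-k))$ and $O(n+k(g-k))$, respectively. The abstract farthest color diagram has at most $2n-4$ vertices if $f=m$, and so does the abstract Hausdorff diagram if $g=m$.
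\end{corollary}
\begin{proof}
Each edge is a piece of a bisector and ends at vertices or on $\Gamma$, so it suffices to bound the number of ends on $\Gamma$. Lemma~\ref{lem:tri} and Lemma~\ref{lem:min}(ii) give $u_k\le N_k+2f$. Lemmas~\ref{lem:tri} and~\ref{lem:max} give $\bar u_k\le\bar N_k+2k+\bar\tau_k=\bar N_k+O(n)$. Finally, $\Phi_{m-1}(n,m)=2n-4$.
\end{proof}

\section{Tight bounds on $Y_k$ and $\bar Y_k$ -- Proving Lemmas~\ref{lem:lower} and~\ref{lem:upper}}\label{sec:bounds}

Fix a point $y_0\in\Gamma$ that lies on no bisector. In each setting, we number the colors $1,\dots,m$ by their order at $y_0$. Away from switches, the \emph{position} of a color on $\Gamma$ is its depth plus one.

\subsection{Deriving the lower bound}

Charge every bichromatic switch to the smaller of its two colors. Let $\beta_a(j)$ count the switches at position $j$ charged to $a$, so that $u_j=\sum_a\beta_a(j)$. The first observation is essentially~\cite[Lemma~19]{BOP26}.

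\begin{lemma}\label{lem:walk}
If color $a$ takes position $i+1\ge a$ somewhere on $\Gamma$, then $\sum_{j\le i}\beta_a(j)\ge2(i+1-a)$.
\end{lemma}
\begin{proof}
Walk from $y_0$ until $a$ first takes position $i+1$. At that point at least $i-(a-1)$ larger colors precede $a$. Each of them has switched with $a$ on the way, at a position at most $i$. Walking in the opposite direction gives equally many further switches.
\end{proof}

If $a$ never falls back far enough, the missing switches are made up by the terms $\delta_{a,j}$.

\begin{lemma}\label{lem:trade}
For $1\le a\le k\le m-1$, we have $\sum_{j\le k}\bigl(\beta_a(j)+2\delta_{a,j}\bigr)\ge2(k+1-a)$.
\end{lemma}
\begin{proof}
Let $i^*\ge a$ be the largest position of $a$ on $\Gamma$. If $i^*>k$, apply Lemma~\ref{lem:walk} with $i=k$, and recall that $\delta_{a,j}\ge0$.

Now let $i^*\le k$. By Lemma~\ref{lem:walk}, the switches contribute at least $2(i^*-a)$. Moreover, $\Gamma\subseteq W_{a,j}$ for $i^*\le j\le k$. By Lemma~\ref{lem:min}(iii), the terms $2\delta_{a,j}$ contribute the remaining $2(k+1-i^*)$, unless $f_a=1$ and $W_{a,k}=\Omega$.

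In this last case $\beta_a(j)=\delta_{a,j}=0$ for $j>k$, so we may extend the sum to all $j\le m-1$. For $b\ne a$, let
\[
W_{a|b}:=\bigcup_{p\in S_a}R(p,S_a\cup S_b)
\]
be the set where $b$ does not precede $a$. Both $\sum_{j\le m-1}\one_{W_{a,j}}$ and $\sum_{b\ne a}\one_{W_{a|b}}$ equal $m-1-d_a$. By (E1),
\[
\sum_{j\le m-1}\delta_{a,j}=\sum_{b\ne a}\bigl(1-\chi(W_{a|b})\bigr).
\]
The set $W_{a|b}$ is a union of disks that all meet its connected subset $W_{a,1}$. So it is connected, and every term on the right is nonnegative. It also differs from $\Omega$, since the sites of $S_b$ have nonempty regions by (A1).

Consider a color $b>a$. If $a$ and $b$ ever switch, they switch at least twice, and both switches are charged to $a$. Otherwise $\Gamma\subseteq W_{a|b}$, so $W_{a|b}$ has a hole and $1-\chi(W_{a|b})\ge1$. In both cases $b$ contributes at least $2$. The total is at least $2(m-a)\ge2(k+1-a)$.
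\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Colors $a>k$ contribute nonnegative amounts to $Y_k$ and $Y'_k$, and $\sum_{a\le k}2(k+1-a)=k(k+1)$. So Lemma~\ref{lem:trade} gives the bound on $Y_k$. For $Y'_k$, it suffices to show that for each $a\le k$,
\[
\sum_{j\le k}\beta_a(j)+2\sum_{j<k}\delta_{a,j}+\lambda_{a,k}\ge2(k+1-a).
\]
If $a$ takes position $k+1$ on $\Gamma$, this follows from Lemma~\ref{lem:walk}. If $n_a=1$, then $\delta_{a,k}=0$ by Lemma~\ref{lem:min}(i), and it follows from Lemma~\ref{lem:trade}.

Otherwise $n_a\ge2$ and $\Gamma\subseteq W_{a,k}$. Every bisector crosses $\Gamma$, so the leader of $a$ changes at least twice along $\Gamma$, and $\lambda_{a,k}\ge2$. The other terms add up to at least $2(k-a)$. This is trivial for $a=k$, and is Lemma~\ref{lem:trade} with $k-1$ in place of $k$ for $a<k$.
\end{proof}

\subsection{Deriving the upper bound}

This subsection is in the maximal setting, so ``precedes'' means ``is strictly farther than''. Call a color \emph{stable} if one and the same group contains its leaders along all of $\Gamma$. Let $\eta_{a,k}$ be $0$ if $a$ is not stable. Otherwise, let it count the colors $b\le k+1$ that $a$ precedes on all of $\Gamma$. Such colors satisfy $b>a$. Note that $0=\eta_0\le\eta_1\le\cdots$.

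The next lemma extends the upper bound of~\cite[Theorem~17]{BOP26} to elements that need not switch at all, and records the resulting saving.

\begin{lemma}\label{lem:switch}
For $1\le k\le m-1$, we have $\sum_{j\le k}(\bar u_j+w_j)\le k(2g-k-1)-2\eta_k$.
\end{lemma}
\begin{proof}
The left side is a weighted count of switches between different groups. A switch at position $i\le k$ has weight $1$ if it is bichromatic, and weight $k-i+1$ if it is monochromatic. Switches at larger positions have weight $0$. Order the groups as at $y_0$, and charge each switch to the later of its two groups. Cut $\Gamma$ at $y_0$ and view it as a line.

Fix a group $X$ of color $a$. Since groups do not cross, the set on which $X$ precedes a given earlier group is an open interval or empty. For each color $b$ that has a group earlier than $X$, let $I_b$ be the set on which $X$ precedes all earlier groups of color $b$. This is again an open interval or empty. Only one pair of sites is tied at any point of $\Gamma$, so these intervals have distinct endpoints.

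Suppose a switch at $y$, between $X$ and a group of color $b$, is charged to $X$. Both groups contain leaders at $y$. Hence $y$ is an endpoint of $I_b$, and if $b\ne a$ and $I_a$ is defined, then $y\in I_a$. Suppose $y$ is a left endpoint, and is the $i$-th from the right among the left endpoints of all nonempty intervals. The $i-1$ intervals that start after $y$ belong to colors other than $a$ and $b$, and each of these colors precedes $X$ at $y$. So the switch has position at least $i$. Right endpoints are symmetric.

Assume first that $X$ is the earliest group of color $a$. Then $I_b$ is defined only for $b<a$, and all switches charged to $X$ are bichromatic. At most $k$ left and $k$ right endpoints have positive weight, so $X$ receives at most $2k$. Also, $X$ receives at most $2$ per nonempty interval. If $b$ is stable and precedes $a$ on all of $\Gamma$, then the leading group of $b$ always precedes $X$, and $I_b$ is empty. So the earliest groups of the colors $a\le k+1$ receive at most
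\[
\sum_{a\le k+1}2(a-1)-2\eta_k=k(k+1)-2\eta_k
\]
in total.

Assume next that $X$ is not the earliest group of its color. If $I_a$ is empty, nothing is charged to $X$. Otherwise, let the left endpoint of $I_a$ be the $i$-th from the right. Its weight is at most $\max\{k-i+1,0\}$. The bichromatic switches charged to $X$ lie inside $I_a$, so those at left endpoints have total weight at most $\min\{i-1,k\}$. These two bounds add up to $k$. With the right endpoints, $X$ receives at most $2k$.

The total is thus at most $k(k+1)-2\eta_k+2k(g-k-1)$, as claimed.
\end{proof}

\begin{lemma}\label{lem:z}
For every color $a$ and $1\le k\le m-1$, we have $\sum_{j\le k}(2-2z_{a,j}-w_{a,j})\le2\eta_{a,k}$.
\end{lemma}
\begin{proof}
If $z_{a,k}\ge1$, then $z_{a,j}\ge1$ for all $j\le k$, and no term is positive. So assume $z_{a,k}=0$. Then $n_a\ge2$, and $z_{a,j}=0$ for all $j\ge k$.

If $a$ is not stable, it has at least two monochromatic switches between different groups, and these are points of $\bar M_a$. Whenever $z_{a,j}=0$, we have $\bar M_a\subseteq\bar W_{a,j}$ and hence $w_{a,j}\ge2$. Again no term is positive.

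Now let $a$ be stable. For $b\ne a$, let $Z_{a|b}$ be the closure of the part of $\bar M_a$ on which $b$ precedes $a$. We have $\sum_{j\le m-1}\one_{Z_{a,j}}=\sum_{b\ne a}\one_{Z_{a|b}}$. Indeed, both sides equal $\bar d_a+1$ at the bichromatic vertices with two leaders of color $a$, and $\bar d_a$ on the rest of $\bar M_a$. All these sets are forests. By (E1), $\sum_{j\le k}z_{a,j}$ is at least the number of nonempty sets $Z_{a|b}$.

Suppose $Z_{a|b}$ is empty. By (T), $b$ is not tied with $a$ anywhere on $\bar M_a$ either, so $a$ precedes $b$ in a neighborhood of $\bar M_a$. Thus $\bar M_a$ is a connected component of $\FVD(S_a\cup S_b)$, and by (F2) it is the whole diagram. Every face of this diagram borders $\bar M_a$ and hence belongs to a site of $S_a$. Therefore $a$ precedes $b$ everywhere.

At most $m-1-k$ such colors $b$ are larger than $k+1$, and at most $\eta_{a,k}$ are not. It follows that
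\[
\sum_{j\le k}z_{a,j}\ge(m-1)-(m-1-k)-\eta_{a,k}=k-\eta_{a,k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\Delta_k:=\sum_{j\le k}(2m-2z_j-w_j)$. Summing Lemma~\ref{lem:z} over the colors gives $\Delta_k\le2\eta_k$. Hence also $\Delta_{k-1}\le2\eta_{k-1}\le2\eta_k$. By definition,
\[
\bar Y_k=\sum_{j\le k}(\bar u_j+w_j)+\Delta_k
\qquad\text{and}\qquad
\bar Y'_k=\sum_{j\le k}(\bar u_j+w_j)+\Delta_{k-1}.
\]
Both bounds now follow from Lemma~\ref{lem:switch}.
\end{proof}

\subsection{The tightness}

Our examples consist of disjoint disks and points under the Euclidean distance. Generic choices give admissible systems in general position~\cite{Klein,BCKLPZ}. We will use the fact that vertices survive small perturbations.

\begin{lemma}\label{lem:stable}
Let $\phi_1,\phi_2,\phi_3$ be $C^1$ near a point $v$, with equal values and distinct unit gradients at $v$. For every neighborhood $U$ of $v$, any three continuous functions that are uniformly close enough to $\phi_1,\phi_2,\phi_3$ are equal at some point of $U$.
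\end{lemma}
\begin{proof}
Three distinct unit vectors are affinely independent. So the map $(\phi_1-\phi_3,\phi_2-\phi_3)$ has a nonsingular zero at $v$, and its winding number on a small circle around $v$ is $\pm1$. A small perturbation has the same winding number and hence a zero inside the circle.
\end{proof}

Fix $h\ge2$. Choose pairwise disjoint closed arcs $\Lambda_1,\dots,\Lambda_{h-1}$ of unit vectors that avoid the two vertical directions. Let $\theta_s$ be the midpoint of $\Lambda_s$.

\begin{lemma}\label{lem:disks}
There are disjoint disks $C_1,\dots,C_h$, where $C_h$ is just the origin, and radii $\rho_0>\dots>\rho_{h-1}>0$ such that for all $s<t$:
\begin{itemize}
\item[(N1)] if $|x|\le\rho_s$, then $C_s$ is farther from $x$ than $C_t$;
\item[(N2)] if $|x|\ge\rho_{s-1}$ and $x/|x|\notin\Lambda_s$, then $C_s$ is nearer to $x$ than $C_t$;
\item[(N3)] if $|x|\ge\rho_{s-1}$ and $x/|x|=\theta_s$, then $C_s$ is farther from $x$ than $C_t$.
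\end{itemize}
For all $r<s<t$, there are two points equidistant from $C_r,C_s,C_t$. At both, the disks $C_i$ with $r<i<t$ and $i\ne s$ are nearer, and those with $i<r$ or $i>t$ are farther.
\end{lemma}
\begin{proof}
Set $\rho_{h-1}=1$ and construct $C_s$ for $s=h-1,\dots,1$. Assume the later disks lie within distance $\rho_s$ of the origin. Let $C_s$ have a large radius $L$ and center $-(L+4\rho_s)\theta_s$. Then (N1) holds.

In a direction at angle $\varphi$ from $\theta_s$, the support function of $C_s$ is $L-(L+4\rho_s)\cos\varphi$. This is $-4\rho_s$ at $\theta_s$, and exceeds $2\rho_s$ outside $\Lambda_s$ if $L$ is large. The support functions of the later disks take values in $[-\rho_s,\rho_s]$. The distance from $x$ to a disk with support function $\sigma$ is $|x|-\sigma(x/|x|)+o(1)$, uniformly as $|x|\to\infty$. So (N2) and (N3) hold for large $\rho_{s-1}$, which we also take large enough to enclose $C_s$. There is slack in these inequalities, so $C_s$ can be perturbed into general position before $\rho_{s-1}$ is chosen.

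Let $r<s<t$. By (N1), the curve $J(C_r,C_t)$ lies in $|x|>\rho_r$. By (N2), its two ends have directions in $\Lambda_r$, and there $C_s$ is nearer than $C_t$. By (N1) and (N2), the curve meets the ray from the origin in direction $\theta_s$. There $C_s$ is farther than $C_t$, by (N3). Hence the curve contains two points equidistant from all three disks.

Let $x$ be such a point. As $|x|>\rho_r$, (N2) forces $x/|x|\in\Lambda_s$. Applying (N2) again, each $C_i$ with $i>r$ and $i\ne s$ is nearer than all later disks. This settles the disks with $i>r$. If some $C_i$ with $i<r$ were not farther than $C_t$, then $|x|>\rho_i\ge\rho_{r-1}$ by (N1). Then (N2) would make $C_r$ nearer than $C_t$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:tight}
Both bounds of Theorem~\ref{thm:main} are attained, simultaneously for all $1\le k\le m-1$:
\begin{itemize}
\item[(a)] if $3\le m\le f\le n$ or $2=m=f\le n$, some instance with these parameters has $N_k=\Phi_k(n,f)$;
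\item[(b)] if $2\le m=g\le n$, some instance with these parameters has $\bar N_k=\Phi_k(n,g)$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Take $h=f$, and color $C_i$ by $i$ modulo $m$. Consider a triple $r<s<t$ with $t-r\in\{k,k+1\}$. The disks $C_r,\dots,C_t$ have distinct colors, except that $C_r$ and $C_t$ share a color when $t-r=m=k+1$. By Lemma~\ref{lem:disks}, the triple gives two vertices of depth $t-r-2$, and they belong to $\CVD_k$. The number of these vertices is
\[
2k(f-k-1)+2(k-1)(f-k)=4k(f-k)-2f.
\]

Now replace $C_f$ by $n-f+1$ points of the same color, placed generically on the horizontal axis and very close to the origin. The above vertices persist by Lemma~\ref{lem:stable}. The bisector of two consecutive new points is a vertical line close to the origin. Consider its segment between heights $-\rho_{f-m}$ and $\rho_{f-m}$. By (N1), the two points are the leaders of their color along this segment. Their depth is $0$ in the middle, and by (N2) it is $m-1$ at both ends. So the segment contains two bichromatic vertices of depth $k-1$. This adds $2(n-f)$ vertices, and $N_k\ge\Phi_k(n,f)$.

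Consecutive new points are Voronoi neighbors, so $\CVD_1$ has $f'$ faces with $m\le f'\le f$. If $m\ge3$, Theorem~\ref{thm:main} gives $\Phi_2(n,f)\le N_2\le\Phi_2(n,f')$, which forces $f'=f$. If $m=f$, then $f'=f$ trivially.

(b) Take $h=n$. Give $C_i$ color $\min\{i,m\}$, and let $s<m$. Far from the origin, (N2) shows that $C_s$ can be tied with a later disk only in directions of $\Lambda_s$, and that $C_n$ is the farthest disk of color $m$ in those directions. So $C_s$ is tied with color $m$ only twice on $\Gamma$, and $g=m$.

A triple $r<s<t$ from $\{1,\dots,m-1,n\}$ gives two trichromatic vertices of depth $(r-1)+(m-\min\{t,m\})$. There are $(d+1)(m-2-d)$ such triples of depth $d$. The depths $k-1$ and $k-2$ thus give $4k(m-k)-2m$ vertices. Each triple $(k,s,n)$ with $m\le s<n$ gives two bichromatic vertices of depth $k-1$. The total is $\Phi_k(n,m)$.
\end{proof}

The parameter $g$ cannot be replaced by $f$ in Theorem~\ref{thm:main}. To see this, let $m\ge2k+1$ and $h=n$. Give the first $k$ and the last $k$ disks private colors, and divide the others into $m-2k$ runs of consecutive disks, one per color. Consecutive disks are Voronoi neighbors by Lemma~\ref{lem:disks}, so $f=m$. Yet every triple with $(r-1)+(n-t)\in\{k-1,k-2\}$ gives two vertices of $\mCVD_k$, which makes $4k(n-k)-2n$ in all.

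\section{The order-$k$ polygon Voronoi diagram}\label{sec:polygon}

Consider $m$ pairwise disjoint simple polygons with $n$ corners in total. We measure Euclidean distances to their boundaries, which orders the polygons in the same way as distances to the solid polygons. The \emph{features} are the corners and edges. A circle \emph{touches} a corner if it passes through it, and an edge if it is tangent to it at a point of the closed edge. As in~\cite{Cheong}, we assume that no circle touches four features, no three corners are collinear, and no two edges are parallel. The order-$k$ diagram consists of straight and parabolic arcs, and we count all their endpoints as vertices.

Edges with a common corner have two-dimensional bisectors and need special conventions~\cite{PZ,BOP26}. We avoid these by a perturbation.

\begin{theorem}\label{thm:polygon}
For $1\le k\le m-1$, the order-$k$ Voronoi diagram of the polygons has at most $4k(m-k)+4n-4m$ vertices and complexity $O(n+k(m-k))$. The complexity bound is tight for all $n\ge3m$ and all $k$.
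\end{theorem}
\begin{proof}
At a vertex $v$, the circle around $v$ that reaches the $k$-th nearest polygon touches three features of the tied polygons. There are two cases. Either the three points of contact are distinct, or two of the features are a corner and an incident edge. In the latter case $v$ lies on a \emph{spoke}, one of the two rays that bound the normal cone of a corner.

Disks centered on a spoke and passing through its corner are nested. Along the part of the spoke where this corner is a nearest point of its polygon, the depth of that polygon therefore never decreases. It passes from $k-1$ to $k$ at most once. So at most $2n$ vertices are of the second kind.

For the first kind, shorten every edge by $\varepsilon$ at both ends, and perturb the resulting segments generically by much less than $\varepsilon$. This gives $n$ disjoint segments, colored by polygon, with an admissible system in general position~\cite{BCKLPZ}. For small $\varepsilon$, a small disk around each corner meets both incident segments and lies in the region of their color. The region of each segment is connected and contains the segment. Hence $f=m$.

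Let $v$ be a vertex of the first kind, and let $\phi_i$ be the distance to its $i$-th feature. By general position, these functions satisfy the hypothesis of Lemma~\ref{lem:stable}. Near $v$, the distance to an edge is approximated by the distance to its shortened copy. The distance to a corner is approximated by the smaller of the distances to the two incident shortened copies. The three features use disjoint sets of edges, since an edge has a unique point nearest to $v$. All other edges of the tied polygons are strictly farther from $v$, and every other polygon is strictly nearer or strictly farther. For small $\varepsilon$, Lemma~\ref{lem:stable} thus gives a vertex of the perturbed diagram near $v$, with the same colors and depth. By Theorem~\ref{thm:main}, there are at most $\Phi_k(n,m)$ vertices of the first kind. Adding $2n$ proves the vertex bound.

An arc without endpoints would be a whole line or parabola. Such an arc lies in the normal cone of each of its defining corners, and in the slab perpendicular to each of its defining edges. But a normal cone contains no line, and a slab contains no parabola. A line inside the slab of an edge crosses that edge, at a point where no other polygon is tied with it. So every arc has an endpoint. Degrees are at most three, and the complexity bound follows.

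For the lower bound, start with $m$ generic points in convex position and with distinct colors. Here $u_j=m$ and $\delta_j=0$, so their order-$k$ diagram has $2k(m-k)-m$ vertices by Lemma~\ref{lem:exact}. Choose an edge of this diagram and one of its two defining points $p$. Replace $p$ by a tiny convex polygon with $n-3m+3$ edges, of which $n-3m$ have outer normals pointing from $p$ to interior points of the chosen edge. Replace the other points by tiny triangles.

The old vertices persist by Lemma~\ref{lem:stable}. Along a spoke in each of the $n-3m$ chosen directions, the depth of the new polygon grows from $0$ to at least $k$, which gives one further vertex. Since $k(m-k)\ge m-1$, the diagram has complexity $\Omega(n+k(m-k))$.
\end{proof}

\begin{corollary}
Let $S$ be the set of corners of $m$ disjoint simple polygons, colored by polygon and in general position. Then $\mCVD_k(S)$ has at most $4k(m-k)+2n-4m$ vertices.
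\end{corollary}
\begin{proof}
Suppose the classes of two polygons $P$ and $Q$ cross. Then four vertices of the convex hull of $P\cup Q$ belong alternately to $P$ and to $Q$. Paths that join them within $P$ and within $Q$ would intersect, which is impossible. So $g=m$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding remarks}

The size of an order-$k$ abstract color Voronoi diagram is governed by the number of monochromatic clusters. Each further site raises the worst-case number of vertices by only two. For disjoint simple polygons, this determines the worst-case complexity at every order up to a constant factor.

Two questions remain. First, Theorem~\ref{thm:tight} gives the exact maximum of $N_k$ for all values of $n$, $f$, $m\ge3$, and $k$, but it treats $\bar N_k$ only for $g=m$. Is $\Phi_k(n,g)$ also attained when $g>m$ and $k$ is close to $m$? Second, our results are purely combinatorial. The iterative algorithm of~\cite{BOP26} takes $O(k^2n\log n)$ time. Can the order-$k$ polygon Voronoi diagram be constructed in $O((n+k(m-k))\,\mathrm{polylog}\,n)$ time, as the farthest-polygon diagram can~\cite{Cheong}?

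\begin{thebibliography}{99}
\bibitem{AG} N.~Alon and E.~Gy\H{o}ri. The number of small semispaces of a finite set of points in the plane. \emph{J. Combin. Theory Ser. A} 41, 1986.
\bibitem{BOP25} S.~W. Bae, N.~Oliver, and E.~Papadopoulou. Higher-order color Voronoi diagrams and the colorful Clarkson--Shor framework. In \emph{Proc. SoCG 2025}, LIPIcs 332. arXiv:2504.06960.
\bibitem{BOP26} S.~W. Bae, N.~Oliver, and E.~Papadopoulou. Abstract color Voronoi diagrams and circular sequences of color permutations. In \emph{Proc. ESA 2026}, LIPIcs 388. Statement numbers refer to arXiv:2607.05383.
\bibitem{BCES} R.~Biswas, S.~Cultrera di Montesano, H.~Edelsbrunner, and M.~Saghafian. Counting cells of order-$k$ Voronoi tessellations in $\mathbb{R}^3$ with Morse theory. In \emph{Proc. SoCG 2021}.
\bibitem{BCKLPZ} C.~Bohler, P.~Cheilaris, R.~Klein, C.-H. Liu, E.~Papadopoulou, and M.~Zavershynskyi. On the complexity of higher order abstract Voronoi diagrams. \emph{Comput. Geom.} 48, 2015.
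\bibitem{BLPZ} C.~Bohler, C.-H. Liu, E.~Papadopoulou, and M.~Zavershynskyi. A randomized divide and conquer algorithm for higher-order abstract Voronoi diagrams. \emph{Comput. Geom.} 59, 2016.
\bibitem{Cheong} O.~Cheong, H.~Everett, M.~Glisse, J.~Gudmundsson, S.~Hornus, S.~Lazard, M.~Lee, and H.-S. Na. Farthest-polygon Voronoi diagrams. \emph{Comput. Geom.} 44, 2011.
\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{Klein} R.~Klein. \emph{Concrete and Abstract Voronoi Diagrams}. LNCS 400, Springer, 1989.
\bibitem{Lee} D.~T. Lee. On $k$-nearest neighbor Voronoi diagrams in the plane. \emph{IEEE Trans. Comput.} 31, 1982.
\bibitem{MPSS} I.~Mantas, E.~Papadopoulou, V.~Sacrist\'an, and R.~I. Silveira. Farthest color Voronoi diagrams: complexity and algorithms. In \emph{Proc. LATIN 2020}.
\bibitem{MMR} K.~Mehlhorn, S.~Meiser, and R.~Rasch. Furthest site abstract Voronoi diagrams. \emph{Internat. J. Comput. Geom. Appl.} 11, 2001.
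\bibitem{Pap} E.~Papadopoulou. The Hausdorff Voronoi diagram of point clusters in the plane. \emph{Algorithmica} 40, 2004.
\bibitem{PZ} E.~Papadopoulou and M.~Zavershynskyi. The higher-order Voronoi diagram of line segments. \emph{Algorithmica} 74, 2016.
\bibitem{SA} M.~Sharir and P.~K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.
\end{thebibliography}

\end{document}
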